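% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\define\Ad{\operatorname{Ad}}
\define\ad{\operatorname{ad}}
\define\dist{\operatorname{dist}}

\topmatter
\title
Marked Lengths and the Heat Trace on Strictly Nonsingular Three-Step Nilmanifolds
\endtitle
\rightheadtext{Marked Lengths and the Heat Trace}
\abstract
Gornet proved that two compact quotients of a strictly nonsingular three-step nilpotent Lie group are isospectral on functions if they have the same central lattice and the same marked length spectrum. We give a short, direct proof. In exponential coordinates, each conjugacy class of such a group is an affine space. For a noncentral class, the longest closed geodesic measures the distance from this space to the origin, and the contribution to the heat trace is a Lebesgue integral over it. The theorem then follows from a change of variables. No representation theory, explicit geodesic equations, or earlier isospectrality theorems are used.
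\endabstract
\endtopmatter

\document

\subheading{Section 1: Introduction}
\bigskip

Two closed Riemannian manifolds are {\it isospectral on functions} when their Laplace--Beltrami operators have the same eigenvalues with the same multiplicities. A {\it marking} between them is an isomorphism of fundamental groups that preserves, for each free homotopy class, the set of lengths of the closed geodesics in that class. When a marking exists, the manifolds have the same {\it marked length spectrum.}

This note concerns the passage from lengths to eigenvalues on nilmanifolds. Gordon and Wilson \cite{GW} and Gordon \cite{G} showed that lattices related by an almost inner automorphism give isospectral quotients. Eberlein \cite{E} showed that a marking of two-step nilmanifolds is such an automorphism followed by an isometric isomorphism. Gornet \cite{Gt2, Theorem 3.2.2} then obtained the following three-step result, stated in full in (3.2.1).

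\proclaim{Main Theorem (Gornet)}
Two compact quotients of a strictly nonsingular three-step nilpotent Lie group with a left invariant metric are isospectral on functions, provided that their lattices have the same central elements and their marked length spectra agree.
\endproclaim

She also showed that the spectra on one-forms may differ \cite{Gt2}, even along continuous families \cite{Gt3}.

Her proof, the only one we know of, has four stages. First, an orthogonality relation for closed geodesics is used to push the marking down to a pair of two-step nilmanifolds. Second, Eberlein's theorem factors the new marking. Third, the theorem of Gordon and Wilson and of Gordon shows that the two-step pair is isospectral. Fourth, isospectrality is lifted to the original pair by \cite{Gt1, Theorem 3.2}, which rests on Kirillov theory and the multiplicity formula of Moore and Wolf \cite{MW}.

The proof below invokes none of these results. All that is needed about geodesics comes from one conservation law and one completed square. The last two stages are replaced by a single change of variables in a Euclidean integral. We quote only general facts about lattices, invariant measures, and heat kernels, which are listed in Section 2. Section 3 contains the proof, and ends with the observation that the hypothesis on central elements is redundant when the center is a line.

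\medskip
\flushpar{\bf Remark.}\quad Several ideas are borrowed. The use of the {\it longest} geodesic in a class is Eberlein's. Theorem 3.1.2 is the three-step form of his formula for its length, and Lemma 3.2.2 is a form of his factorization \cite{E}; both are proved here from scratch. Relation (3) below is due to Eberlein in two steps and to Gornet in three. Gornet reports a proof in all steps by Schueth \cite{Gt2, \S3.1}, which we have not seen, and we claim no novelty for our derivation of (3). That strict nonsingularity makes noncentral conjugacy classes unions of cosets of the center is central to Gornet's work (see \cite{Gt3, 2.11}). Comparing heat traces one conjugacy class at a time is the method of DeTurck and Gordon \cite{DG}, who applied it to almost inner automorphisms. Here it is applied to the marking itself, which need not be almost inner.
\bigskip

\subheading{Section 2: Background and Notation}
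\bigskip

\subheading{\S2.1 Definitions}
\bigskip

Throughout, $G$ is a simply connected three-step nilpotent Lie group with a left invariant metric $g$. Its Lie algebra $\frak g$ has center $\frak z$ and inner product $\langle\ ,\ \rangle$. Put $\frak g'=[\frak g,\frak g]$; this ideal is abelian by the Jacobi identity. We always assume that $G$ is {\it strictly nonsingular} \cite{Gt2, 3.1.3}, that is,
$$\frak z\subset[X,\frak g]\qquad\text{for all }X\notin\frak z.$$
Taking a noncentral $X$ in $\frak g'$ shows that $\frak z=[\frak g,\frak g']$.

We identify $G$ with $\frak g$ by the exponential map. Then automorphisms are linear, conjugation by $X$ is $\Ad(X)=e^{\ad X}$, the center $Z(G)$ is $\frak z$, and multiplication by a central element is addition. The Riemannian volume is Lebesgue measure, and it is bi-invariant. The group product satisfies
$$X\cdot Y\equiv X+Y+\tfrac12[X,Y]\pmod{\frak z}.\tag1$$
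We write $C(X)$ for the conjugacy class of $X$ in $G$.

Decompose $\frak g=\frak v\oplus\frak w\oplus\frak z$ orthogonally, with $\frak g'=\frak w\oplus\frak z$. A bar denotes passage to the quotient by the center. We identify $\bar G$ and $\bar{\frak g}$ with the inner product space $\frak v\oplus\frak w$, and give $\bar G$ the resulting left invariant metric. The derived algebra of $\bar{\frak g}$ is $\frak w$, and it is central in $\bar{\frak g}$.
\bigskip

\subheading{\S2.2 Nilmanifolds}
\bigskip

A {\it lattice} is a cocompact, discrete subgroup. We use two classical facts \cite{R, Chapter II}. An isomorphism between lattices of $G$ extends to an automorphism of $G$. A lattice $\Gamma$ of $G$ meets each of $\frak g'$ and $\frak z$ in a lattice of that subgroup.

Let $L_{\frak v}$ be the projection of $\Gamma$ to $\frak v$, and $L_{\frak w}$ the projection of $\Gamma\cap\frak g'$ to $\frak w$. These are cocompact additive subgroups of $\frak v$ and $\frak w$. Hence a polynomial on $\frak v$ that vanishes on $L_{\frak v}$ is zero, and likewise for $\frak w$.

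The conjugacy class $[\gamma]_\Gamma$ of $\gamma$ in $\Gamma$ represents a free homotopy class of $\Gamma\backslash G$. Lifting a closed geodesic and left translating its initial point to the identity gives the usual criterion: $[\gamma]_\Gamma$ contains a closed geodesic of length $\lambda>0$ exactly when there are an element $X\in C(\gamma)$ and a geodesic $\sigma$ of $G$ of speed $\lambda$ with
$$\sigma(0)=0,\qquad \sigma(s+1)=X\cdot\sigma(s)\quad\text{for all }s.\tag2$$
\bigskip

\subheading{\S2.3 Heat Kernels and Measures}
\bigskip

A complete Riemannian manifold with Ricci curvature bounded below has a smooth, positive heat kernel, which is invariant under isometries and obeys the semigroup law. Integration against it gives the unique bounded solution of the heat equation with given bounded continuous initial data (\cite{Dz}, \cite{C, Chapter VIII}).

On $G$ the Laplacian is $\Delta=-\sum E_i^2$, for any orthonormal basis $\{E_i\}$ of left invariant fields. The heat kernel has the form $h_t(x^{-1}y)$, and the semigroup law gives $h_t=h_{t/2}*h_{t/2}$. The same holds on $\bar G$, where we write $\bar\Delta$ and $\bar h_t$.

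The heat kernel of $\Gamma\backslash G$ is $\sum_{\gamma\in\Gamma}h_t(x^{-1}\gamma y)$ \cite{Dn}. So if $\nu_0\le\nu_1\le\cdots$ are the eigenvalues of $\Gamma\backslash G$, then
$$\theta_\Gamma(t):=\sum_j e^{-t\nu_j}=\int_{\Gamma\backslash G}\ \sum_{\gamma\in\Gamma}h_t(x^{-1}\gamma x)\,dx<\infty\qquad(t>0).$$
The {\it heat trace} $\theta_\Gamma$ determines the eigenvalues and their multiplicities.

Finally, any two nonzero invariant Radon measures on a homogeneous space of a Lie group are proportional \cite{R, Chapter I}.
\bigskip

\subheading{Section 3: From the Marked Length Spectrum to the Laplace Spectrum}
\bigskip

\subheading{\S3.1 Preliminaries}
\bigskip

\proclaim{3.1.1 Lemma}
If $X\notin\frak z$, then $C(X)$ is the affine space $X+[X,\frak g]$. In particular, $C(X)=\bar C(X)+\frak z$, where $\bar C(X)=\bar X+[\bar X,\bar{\frak g}]\subset\frak v\oplus\frak w$.
\endproclaim

\demo{Proof of Lemma 3.1.1}
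Every $Z\in\frak z$ has the form $[Y,X]$, and then $\Ad(Y)X=X+Z$. The same applies at every point of $C(X)$, so $C(X)$ is a union of cosets of $\frak z$. So is $X+[X,\frak g]$. The two sets agree modulo $\frak z$, because $\Ad(Y)X\equiv X+[Y,X]\pmod{\frak z}$ for all $Y$. \qed
\enddemo

For $V\in\frak v$ and $W\in\frak w$, define $m(V+W)\ge0$ by
$$m(V+W)^2=|V|^2+\dist\bigl(W,[V,\bar{\frak g}]\bigr)^2,$$
where the bracket is that of $\bar{\frak g}$ and the distance is Euclidean. By Lemma 3.1.1, if $X\notin\frak z$, then $m(\bar X)$ is the Euclidean distance from $0$ to $C(X)$.

\proclaim{3.1.2 Theorem}
Let $\gamma$ be a noncentral element of a lattice $\Gamma$. The maximum length of a closed geodesic in $[\gamma]_\Gamma$ is $m(\bar\gamma)$.
\endproclaim

\demo{Proof of Theorem 3.1.2}
Let $X^*$ be the point of $C(\gamma)$ nearest to $0$, so that $|X^*|=m(\bar\gamma)$. As $C(\gamma)=X^*+[X^*,\frak g]$, we have $X^*\perp[X^*,\frak g]$. By Koszul's formula, $\langle\nabla_{X^*}X^*,Y\rangle=\langle[Y,X^*],X^*\rangle=0$ for all $Y$. Thus $s\mapsto sX^*$ is a geodesic satisfying (2) with $X=X^*$, and the length $|X^*|$ occurs.

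Now let $\sigma$, $X$, $\lambda$ be any solution of (2). Let $u(s)\in\frak g$ be the velocity of $\sigma$, left translated to the identity. Right invariant vector fields are Killing fields, so each has constant inner product with the velocity of $\sigma$. This says that
$$\langle u(s),Y\rangle=\langle u(0),\Ad(\sigma(s))Y\rangle\qquad\text{for all }Y\in\frak g.$$
By (2), $u(1)=u(0)$ and $\sigma(1)=X$. So $u(0)$ is orthogonal to the image of $\Ad(X)-1=\ad X\circ(1+\frac12\ad X)$. The second factor is invertible, and therefore
$$u(0)\perp[X,\frak g]\supset\frak z.\tag3$$
Let $B$ be the $\frak g'$-component of $u(0)$; it too is orthogonal to $[X,\frak g]$. The conservation law now reads
$$\langle u(s)-u(0),Y\rangle=\langle B,[\sigma(s),Y]\rangle.\tag4$$
The right side vanishes for $Y\in\frak g'$, so the $\frak g'$-component of $u(s)$ is always $B$. Let $V(s)$ be the $\frak v$-component of $\sigma(s)$, and let primes on curves denote derivatives in the vector space $\frak g$. By (1),
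$$u\equiv\sigma'-\tfrac12[\sigma,\sigma']\pmod{\frak z},\qquad\text{and so}\qquad u(s)=V'(s)+B.\tag5$$

We apply (4) twice more. For $Y=X$ the right side is zero by (3), so $\langle V'(s),V(1)\rangle$ is constant. Integrating over $[0,1]$ gives
$$\langle V'(0),V(1)\rangle=|V(1)|^2.$$
For $Y=u(s)$, which equals $\sigma'(s)$ modulo $\frak g'$, we obtain from (5)
$$\lambda^2-\langle V'(0),V'(s)\rangle-|B|^2=\langle B,[\sigma(s),\sigma'(s)]\rangle=2\langle B,\sigma'(s)\rangle-2|B|^2.$$
Integrating over $[0,1]$ gives
$$\lambda^2=|V(1)|^2+2\langle B,X\rangle-|B|^2.$$
Since $X^*-X\in[X,\frak g]$, we have $X^*=V(1)+W^*$ with $W^*\in\frak g'$, and $\langle B,X\rangle=\langle B,W^*\rangle$ by (3). Completing the square,
$$\lambda^2=|X^*|^2-|W^*-B|^2\le|X^*|^2,$$
as required. \qed
\enddemo
\bigskip

\subheading{\S3.2 Main Theorem}
\bigskip

\proclaim{3.2.1 Main Theorem (Gornet \cite{Gt2})}
Fix a left invariant metric $g$ on a simply connected, strictly nonsingular, three-step nilpotent Lie group $G$. Suppose that the lattices $\Gamma_1,\Gamma_2$ of $G$ satisfy $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$, and that there is a marking between $(\Gamma_1\backslash G,g)$ and $(\Gamma_2\backslash G,g)$. Then these two manifolds are isospectral on functions.
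\endproclaim

The proof uses two lemmas about $\bar G$, whose proofs follow it.

\proclaim{3.2.2 Lemma}
Let $\Gamma$ be a lattice of $G$, and let $\varphi$ be an automorphism of $\bar{\frak g}$ with $m(\varphi\bar\gamma)=m(\bar\gamma)$ for all $\gamma\in\Gamma$. Then $\varphi=\psi\circ\tau$, where $\psi$ is an orthogonal automorphism preserving $\frak v$, and $\tau$ is a unipotent automorphism that maps $\bar C(\gamma)$ onto itself by a translation for each noncentral $\gamma\in\Gamma$.
\endproclaim

\proclaim{3.2.3 Lemma}
For every $X\in\frak g$ and $t>0$, we have $\int_{\frak z}h_t(X+Z)\,dZ=\bar h_t(\bar X)$.
\endproclaim

\demo{Proof of Main Theorem 3.2.1}
Extend the marking to an automorphism $\Phi$ of $G$ with $\Phi(\Gamma_1)=\Gamma_2$. Then $m(\bar\Phi\bar\gamma)=m(\bar\gamma)$ for all $\gamma\in\Gamma_1$. This follows from Theorem 3.1.2 if $\gamma$ is noncentral, and both sides are zero otherwise. Write $\bar\Phi=\psi\circ\tau$ as in Lemma 3.2.2. In particular, $|\det\bar\Phi|=1$. By hypothesis $\Phi$ maps the lattice $\Gamma_1\cap\frak z$ onto itself, so it preserves Lebesgue measure on $\frak z$. Hence $\Phi$ preserves volume on $G$.

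To each conjugacy class $[\gamma]$ of $\Gamma_1$ attach the measure $\mu_\gamma$ on $C(\gamma)$ given, for Borel functions $f\ge0$, by
$$\int f\,d\mu_\gamma=\int_{\Gamma_1\backslash G}\ \sum_{\delta\in[\gamma]}f(x^{-1}\delta x)\,dx.$$
Substituting $\Phi(x)$ for $x$ in the integral for $\theta_{\Gamma_2}$, we have
$$\theta_{\Gamma_1}(t)=\sum_{[\gamma]}\int h_t\,d\mu_\gamma,\qquad
\theta_{\Gamma_2}(t)=\sum_{[\gamma]}\int h_t\circ\Phi\,d\mu_\gamma.$$
Both sums run over the conjugacy classes of $\Gamma_1$, and all terms are nonnegative.
\medskip

Case 1: $\gamma$ is central.

Here $\mu_\gamma$ is the point mass at $\gamma$ of weight $\operatorname{vol}(\Gamma_1\backslash G)$. As $\Phi$ permutes $\Gamma_1\cap\frak z$, the central classes contribute the same total to both sums.
\medskip

Case 2: $\gamma$ is noncentral.

The measure $\mu_\gamma$ is invariant under conjugation, because $dx$ is right invariant. It is finite on compact sets, because $h_t$ is positive, continuous, and $\mu_\gamma$-integrable. Lebesgue measure on the affine space $C(\gamma)$ is also invariant under conjugation, since each $\Ad(x)$ is unipotent. By uniqueness, $\mu_\gamma$ is a constant multiple of Lebesgue measure. Now
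$$\align
\int_{C(\gamma)}h_t(\Phi X)\,dX
&=\int_{\bar C(\gamma)}\int_{\frak z}h_t(\Phi Y+\Phi Z)\,dZ\,dY\\
&=\int_{\bar C(\gamma)}\bar h_t(\psi\tau Y)\,dY\\
&=\int_{\bar C(\gamma)}\bar h_t(Y)\,dY
=\int_{C(\gamma)}h_t(X)\,dX.
\endalign$$
The second equality uses Lemma 3.2.3 and the fact that $\Phi$ preserves $dZ$. The third holds because $\psi$ is an isometry of $\bar G$ fixing the identity, so that $\bar h_t\circ\psi=\bar h_t$, and $\tau$ is a translation of $\bar C(\gamma)$. The last is Lemma 3.2.3 again. Thus $[\gamma]$ contributes equally to both sums.
\medskip

Therefore $\theta_{\Gamma_1}=\theta_{\Gamma_2}$, and the manifolds are isospectral on functions. \qed
\enddemo

\demo{Proof of Lemma 3.2.2}
As $\varphi$ preserves the derived algebra $\frak w$, it is block triangular. So $\varphi=\psi\circ\tau$, where the linear map $\psi$ preserves $\frak v$ and $\frak w$, and
$$\tau(V+W)=V+W+DV$$
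for a linear map $D:\frak v\to\frak w$. The unipotent map $\tau$ fixes all brackets and changes each vector by a central one. Hence it is an automorphism, and so is $\psi$.

Fix $\gamma\in\Gamma$ and write $\bar\gamma=V+W_0$. By (1), the image of $\Gamma$ in $\bar G$ contains $V+W$ for every $W\in W_0+L_{\frak w}$. For these $W$ the hypothesis says that
$$|\psi V|^2+\dist\bigl(\psi(W+DV),\,\psi[V,\bar{\frak g}]\bigr)^2
=|V|^2+\dist\bigl(W,[V,\bar{\frak g}]\bigr)^2.\tag6$$
With $V$ fixed, both sides are polynomials in $W$. So (6) holds for all $W\in\frak w$.

Taking $\gamma$ to be the identity gives $|\psi W|=|W|$ on $\frak w$. Minimizing each side of (6) over $W$ gives $|\psi V|^2=|V|^2$ for all $V\in L_{\frak v}$, and hence for all $V\in\frak v$. Thus $\psi$ is orthogonal. Finally, setting $W=0$ in (6) gives $DV\in[V,\bar{\frak g}]$. Every point of $\bar C(\gamma)=\bar\gamma+[V,\bar{\frak g}]$ has $\frak v$-component $V$, so $\tau$ translates this affine space onto itself by $DV$. \qed
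\enddemo

\demo{Proof of Lemma 3.2.3}
Denote the integral by $k_t(\bar X)\in[0,\infty]$, and let $\pi:G\to\bar G$ be the projection. An orthonormal basis adapted to $\frak z^\perp\oplus\frak z$ shows that $\Delta(f\circ\pi)=(\bar\Delta f)\circ\pi$. So bounded solutions of the heat equation on $\bar G$ pull back to bounded solutions on $G$. Their uniqueness gives, on evaluating at the identity,
$$\int_{\bar G}\bar h_t\,f=\int_G h_t\,(f\circ\pi)=\int_{\bar G}k_t\,f\qquad\text{for all }f\in C_c^\infty(\bar G).$$
Thus $k_t=\bar h_t$ almost everywhere, for each $t$. Now integrate $h_t=h_{t/2}*h_{t/2}$ over any coset of $\frak z$. Tonelli's theorem gives
$$k_t=k_{t/2}*k_{t/2}=\bar h_{t/2}*\bar h_{t/2}=\bar h_t$$
at every point. \qed
\enddemo

\flushpar{\bf Remark.}\quad The only information used from the marked length spectrum was the greatest length in each noncentral class.
\bigskip

\subheading{\S3.3 The Case of a One-Dimensional Center}
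\bigskip

\proclaim{3.3.1 Corollary}
If $\dim\frak z=1$, then Theorem 3.2.1 holds without the hypothesis $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$.
\endproclaim

\demo{Proof of Corollary 3.3.1}
The factorization $\bar\Phi=\psi\circ\tau$ was obtained without that hypothesis. Let $c$ be the scalar by which $\Phi$ acts on $\frak z$. A triple bracket in $\frak g$ depends only on the $\frak v$-components of its entries, so
$$c\,[V_1,[V_2,V_3]]=[\psi V_1,[\psi V_2,\psi V_3]]\qquad\text{for all }V_1,V_2,V_3\in\frak v.$$
These brackets are not all zero, and $\psi$ is orthogonal. Maximizing the norm of each side over unit vectors gives $|c|=1$. Hence $\Gamma_2\cap\frak z=\Phi(\Gamma_1\cap\frak z)=\Gamma_1\cap\frak z$, and Theorem 3.2.1 applies. \qed
\enddemo

\Refs
\widestnumber\key{MW}

\ref\key C \by I. Chavel \book Eigenvalues in Riemannian Geometry \publ Academic Press \yr 1984 \endref

\ref\key DG \by D. DeTurck and C. S. Gordon \paper Isospectral deformations II: Trace formulas, metrics, and potentials \jour Comm. Pure Appl. Math. \vol 42 \yr 1989 \pages 1067--1095 \endref

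\ref\key Dn \by H. Donnelly \paper Asymptotic expansions for the compact quotients of properly discontinuous group actions \jour Illinois J. Math. \vol 23 \yr 1979 \pages 485--496 \endref

\ref\key Dz \by J. Dodziuk \paper Maximum principle for parabolic inequalities and the heat flow on open manifolds \jour Indiana Univ. Math. J. \vol 32 \yr 1983 \pages 703--716 \endref

\ref\key E \by P. Eberlein \paper Geometry of 2-step nilpotent groups with a left invariant metric \jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 27 \yr 1994 \pages 611--660 \endref

\ref\key G \by C. S. Gordon \paper The Laplace spectra versus the length spectra of Riemannian manifolds \jour Contemp. Math. \vol 51 \yr 1986 \pages 63--80 \endref

\ref\key GW \by C. S. Gordon and E. N. Wilson \paper Isospectral deformations of compact solvmanifolds \jour J. Differential Geom. \vol 19 \yr 1984 \pages 241--256 \endref

\ref\key Gt1 \by R. Gornet \paper A new construction of isospectral Riemannian nilmanifolds with examples \jour Michigan Math. J. \vol 43 \yr 1996 \finalinfo arXiv:math/9502208 \endref

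\ref\key Gt2 \by R. Gornet \paper The marked length spectrum vs. the Laplace spectrum on forms on Riemannian nilmanifolds \jour Comment. Math. Helv. \vol 71 \yr 1996 \finalinfo arXiv:dg-ga/9510001; numbered results in Gornet's papers are cited from the arXiv versions \endref

\ref\key Gt3 \by R. Gornet \paper Continuous families of Riemannian manifolds, isospectral on functions but not on 1-forms \jour J. Geom. Anal. \vol 10 \yr 2000 \finalinfo arXiv:dg-ga/9702010 \endref

\ref\key MW \by C. C. Moore and J. A. Wolf \paper Square integrable representations of nilpotent groups \jour Trans. Amer. Math. Soc. \vol 185 \yr 1973 \pages 445--462 \endref

\ref\key R \by M. S. Raghunathan \book Discrete Subgroups of Lie Groups \publ Springer \yr 1972 \endref

\endRefs
\enddocument
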